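\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathbf{LP}}
\newcommand{\SN}{\mathbf{SN}}
\newcommand{\POL}{\mathbf{POL}}
\newcommand{\Gb}{\bar{G}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1:}}

\title{A Short Analysis of Online Volunteer Notification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that notifies a volunteer about a task loses her attention for a random length of time. Manshadi and Rodilitz modeled this trade-off and proved that their sparse notification policy earns a $\frac{1}{2-q}(1-\frac1e)$ fraction of a linear programming benchmark, where $q$ is the minimum discrete hazard rate of the inactive period. Their proof fits a dual solution to a factor-revealing linear program. We give a self-contained proof of the same theorem, for the same policy and benchmark, in about a page. It rests on one first-step equation and one exchange of sums. We also give a short proof of their upper bound for arbitrary online policies, and strengthen that bound for every $q>0$. As a result, the guarantee is optimal at $q=1$ and within a factor of $1.25$ of optimal for all $q$.
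\end{abstract}

\section{Introduction}
\label{sec:intro}

Food recovery organizations and other nonprofits often fill an urgent task by alerting several volunteers at once. Each extra alert makes it likelier that the task gets done, but it also tires a volunteer who may be needed tomorrow. \citet{MR22} formalized this tension as the \emph{online volunteer notification problem}. Their \emph{sparse notification (SN) policy} starts from a fractional plan and deletes some of its entries by solving one dynamic program (DP) per volunteer. Their main theorem states that this policy is $\frac{1}{2-q}(1-\frac1e)$-competitive.

\runin{Summary of Contributions} We (i) give a simpler proof of that theorem at full strength and (ii) give a simpler proof of the accompanying upper bound, in a stronger form. The two proofs are independent, and neither invokes a result from the literature.

\runin{Analyzing the Policy} The original proof bounds each DP by a linear program over all possible rewards. It then forms the dual, defines a dual solution recursively, and unrolls the recursion to check feasibility. Three further inductions connect the DPs to the policy and to the benchmark.

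We use two observations. First, each DP value is \emph{exactly} the expected size of a set of completed tasks, and these sets are disjoint (Lemma~\ref{lem:credit}). Second, the price that a DP puts on a notification is the sum of its own increments over the ensuing inactive period. The fractional plan pays for each increment at most $1-q$ times, which gives the factor $2-q$ (Lemma~\ref{lem:dp}). No auxiliary program or duality is needed, and we never compute the probability that a volunteer is active.

\runin{Upper Bound on Online Policies} For $q>0$, the original upper bound combines two instances. For one of them, the optimal policy is found by a backward induction that ends in a numerical check. We use a single family of instances and bound all policies at once by a tangent-line inequality (Theorem~\ref{thm:upper}).

\medskip
Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} states the model. Section~\ref{sec:policy} contains the entire proof of the main theorem. Section~\ref{sec:upper} presents the upper bound, and Section~\ref{sec:conclusion} concludes.

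\section{Related Work}
\label{sec:lit}

Our arguments draw on three lines of work.

\runin{Volunteer Notification} The model, the policy, and Theorem~\ref{thm:main} are due to \citet{MR22}. So are the ideas of ranking volunteers by index and of ignoring the states of lower-indexed volunteers. They use the latter idea to obtain an inequality, whereas we use it to define the quantity being counted. The instances in Section~\ref{sec:upper} are variants of theirs, and the windows in the proof of Lemma~\ref{lem:det} also come from their paper. Their appendix obtains the same ratio for a different, scaled-down policy by tracking activity probabilities, in the manner of \citet{DSSX18}. That analysis does not address the SN policy.

\runin{Dual Fitting for Single-Resource DPs} Bounding a DP through a factor-revealing program follows \citet{AHL12}. For reusable resources, the method is also used by \citet{FNS22} and \citet{Sumita22}. This is the step that Lemma~\ref{lem:dp} replaces.

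\runin{Opportunity-Cost Prices} \citet{RST20} use prices computed by backward recursion to earn half of the optimal online revenue with reusable products. The work closest to ours is \citet{BM19}; see also \citet{BM22}. They price an agent at the total surplus of the later agents she blocks in a fixed graph. They bound that surplus by exchanging two sums (Lemma~2 of the 2019 paper), and a second accounting argument shows that their algorithm collects it. The exchange of sums in our Lemma~\ref{lem:dp} is their idea. The theorem it serves in that paper has deterministic conflicts and no hazard-rate parameter, and does not imply Theorem~\ref{thm:main}. We observe that the SN thresholds are already prices of this kind, with blocking probabilities in place of edges, and that a first-step equation replaces the second argument.

\section{Model}
\label{sec:model}

There are $V$ volunteers, $S$ task types, and $T$ periods, and we write $[n]=\{1,\dots,n\}$. Independently across periods, period $t$ brings a task of type $s$ with probability $\lambda_{s,t}$ and no task with probability $1-\sum_s\lambda_{s,t}$. When a task arrives, the platform immediately notifies a set of volunteers.

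All volunteers start out \emph{active}. An active volunteer $v$ who is notified about a type-$s$ task in period $t$ responds with probability $p_{v,s}$. Whether or not she responds, she becomes \emph{inactive} and is next active in period $t+Z$, where the \emph{inter-activity time} $Z\ge1$ has probability mass function $g$. All responses and inter-activity times are drawn independently. Notifications have no effect on inactive volunteers. A task is completed if someone responds to it. The platform knows $\lambda$, $p$, and $g$, but cannot see who is active. We write $\Gb(k)=\mathbb{P}(Z>k)$.

\begin{definition}[Minimum Discrete Hazard Rate]
The MDHR of $g$ is $q=\inf_{k\ge1} g(k)/\Gb(k-1)$, where $0/0$ is read as $1$.
\end{definition}

Since $\Gb(k)=\Gb(k-1)-g(k)$, we have
\begin{equation}
\Gb(k)\le(1-q)\,\Gb(k-1)\qquad\text{for all }k\ge1. \label{eq:hazard}
\end{equation}

\begin{definition}[Feasible Set and Benchmark]
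The set $\mathcal P$ consists of all $\mathbf x\in[0,1]^{V\times S\times T}$ with
\begin{equation}
\sum_{t\le\tau}\sum_s\lambda_{s,t}\,x_{v,s,t}\,\Gb(\tau-t)\le1\qquad\text{for all }v\in[V],\ \tau\in[T]. \label{eq:feasible}
\end{equation}
The benchmark is $\LP=\max_{\mathbf x\in\mathcal P}\sum_{s,t}\lambda_{s,t}\min\{\sum_v x_{v,s,t}\,p_{v,s},\,1\}$.
\end{definition}

\begin{definition}[Competitive Ratio]
Let $\POL$ be the expected number of tasks that a policy completes. For a given $q$, the policy is \emph{$c$-competitive} if $\POL\ge c\,\LP$ on every instance with MDHR $q$.
\end{definition}

These are the definitions of \citet{MR22}. Throughout, we write $F(z)=1-e^{-z}$.

\section{Policy Design and Analysis}
\label{sec:policy}

We describe the fractional plan in Section~\ref{subsec:exante}. In Section~\ref{subsec:sn}, we state the SN policy and prove its guarantee.

\subsection{Ex Ante Solution}
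\label{subsec:exante}

If volunteers never became inactive, independent notifications with probabilities $\mathbf x$ would complete
\[
f(\mathbf x)=\sum_{s,t}\lambda_{s,t}\Big(1-\prod_v(1-x_{v,s,t}\,p_{v,s})\Big)
\]
tasks in expectation. \citet{MR22} take the \emph{ex ante solution} $\mathbf x^*$ to be the best, under $f$, of three points of $\mathcal P$. One of the three is an optimal solution $\mathbf x^{LP}$ of the benchmark. We allow any $\mathbf x^*\in\mathcal P$ with $f(\mathbf x^*)\ge f(\mathbf x^{LP})$, which covers their choice. The factor $1-\frac1e$ comes from a standard rounding inequality (see, e.g., \citealt{GW94}).

\begin{proposition}[Value of the Ex Ante Solution]
\label{prop:exante}
We have $f(\mathbf x^*)\ge(1-\frac1e)\,\LP$.
\end{proposition}

\begin{proof}
The function $F$ is increasing and concave, and $F(0)=0$. Hence, for $z_v\in[0,1]$,
\[
1-\prod_v(1-z_v)\ \ge\ F\Big(\sum_v z_v\Big)\ \ge\ F(1)\min\Big\{\sum_v z_v,\,1\Big\}.
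\]
Take $z_v=x^{LP}_{v,s,t}\,p_{v,s}$ and sum with weights $\lambda_{s,t}$.
\end{proof}

\subsection{Sparse Notification Policy}
\label{subsec:sn}

The policy keeps an entry of $\mathbf x^*$ when the reward $r_{v,s,t}$ of a notification covers its price $c_{v,t}$. The following is Algorithm~1 of \citet{MR22}, with terms rearranged to display that price.

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
{\bf Algorithm 1: Sparse Notification (SN) Policy}

\smallskip
{\bf Offline Phase:} Set $J_{v,t}=0$ for all $t>T$. For $v=1,\dots,V$ in turn, and for $t=T,\dots,1$, compute for all $s\in[S]$
\begin{align}
r_{v,s,t}&=p_{v,s}\prod_{u<v}(1-\tx_{u,s,t}\,p_{u,s}), \label{eq:r}\\
c_{v,t}&=J_{v,t+1}-\E[J_{v,t+Z}], \label{eq:c}\\
\tx_{v,s,t}&=x^*_{v,s,t}\,\mathbb{I}(r_{v,s,t}\ge c_{v,t}), \label{eq:x}\\
J_{v,t}&=J_{v,t+1}+\sum_s\lambda_{s,t}\,\tx_{v,s,t}\,(r_{v,s,t}-c_{v,t}). \label{eq:J}
\end{align}
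{\bf Online Phase:} When a type-$s$ task arrives in period $t$, notify each $v$ independently with probability $\tx_{v,s,t}$.
\end{minipage}}
\end{center}

Let $\SN$ be the expected number of tasks completed by this policy.

\begin{theorem}[Competitive Ratio of the SN Policy; Manshadi and Rodilitz]
\label{thm:main}
On every instance with MDHR $q\in[0,1]$,
\[
\SN\ \ge\ \frac{1}{2-q}\Big(1-\frac1e\Big)\LP .
\]
\end{theorem}

The proof compares the values $J_{v,1}$ first with the policy and then with the ex ante solution.

\begin{lemma}[DP Values Count Completed Tasks]
\label{lem:credit}
We have $\SN\ge\sum_v J_{v,1}$.
\end{lemma}

\begin{proof}
When a type-$s$ task arrives in period $t$, toss two independent coins for every volunteer $u$, active or not: a notification coin with success probability $\tx_{u,s,t}$ and a response coin with success probability $p_{u,s}$. Find the lowest-indexed volunteer whose two coins both succeed, if there is one, and give her a \emph{credit} if she is active. A task yields at most one credit, and it does so only if it is completed.

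The credits of $v$ do not depend on any other volunteer's state. So if she is active at the start of period $t$, her credits from then on are independent of the past. Let $\hat J_{v,t}$ be their expected number, which is $0$ for $t>T$. With probability $\lambda_{s,t}\tx_{v,s,t}$ she is notified about a type-$s$ task. In that case she is credited with probability $r_{v,s,t}$ and starts afresh at $t+Z$. If she is not notified, she starts afresh at $t+1$. Thus
\[
\hat J_{v,t}=\hat J_{v,t+1}+\sum_s\lambda_{s,t}\,\tx_{v,s,t}\big(r_{v,s,t}+\E[\hat J_{v,t+Z}]-\hat J_{v,t+1}\big).
\]
This is the backward recursion \eqref{eq:c}, \eqref{eq:J} that defines $J$. Hence $v$ receives exactly $J_{v,1}$ credits in expectation.
\end{proof}

\begin{lemma}[Summing the Increments of the DP]
\label{lem:dp}
For every $v\in[V]$, we have $\sum_{s,t}\lambda_{s,t}\,x^*_{v,s,t}\,r_{v,s,t}\le(2-q)\,J_{v,1}$.
\end{lemma}

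\begin{proof}
Drop the index $v$, and put $a_t=\sum_s\lambda_{s,t}x^*_{s,t}$ and $d_t=J_t-J_{t+1}$. By \eqref{eq:x} and \eqref{eq:J}, and by telescoping \eqref{eq:c},
\[
d_t=\sum_s\lambda_{s,t}\,x^*_{s,t}\,(r_{s,t}-c_t)^+\ge0,
\qquad
c_t=\E\Big[\sum_{t<\tau<t+Z}d_\tau\Big]=\sum_{\tau=t+1}^{T}\Gb(\tau-t)\,d_\tau .
\]
Using $r\le(r-c)^++c$ and exchanging the order of summation, we get
\[
\sum_{s,t}\lambda_{s,t}\,x^*_{s,t}\,r_{s,t}\ \le\ \sum_{t=1}^T(d_t+a_tc_t)\ =\ \sum_{\tau=1}^T d_\tau\Big(1+\sum_{t<\tau}a_t\,\Gb(\tau-t)\Big).
\]
By \eqref{eq:hazard} and \eqref{eq:feasible}, the inner sum is at most $(1-q)\sum_{t\le\tau-1}a_t\Gb(\tau-1-t)\le1-q$. The lemma follows because the $d_\tau$ are nonnegative and sum to $J_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:credit} and~\ref{lem:dp}, and then by \eqref{eq:r} with $\tx_{u,s,t}\le x^*_{u,s,t}$,
\begin{align*}
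(2-q)\,\SN\ &\ge\ \sum_{s,t}\lambda_{s,t}\sum_v x^*_{v,s,t}\,r_{v,s,t}\\
&\ge\ \sum_{s,t}\lambda_{s,t}\sum_v x^*_{v,s,t}\,p_{v,s}\prod_{u<v}(1-x^*_{u,s,t}\,p_{u,s})\ =\ f(\mathbf x^*).
\end{align*}
The equality is the telescoping identity $\sum_v z_v\prod_{u<v}(1-z_u)=1-\prod_v(1-z_v)$. Proposition~\ref{prop:exante} finishes the proof.
\end{proof}

\section{Upper Bounds on Competitive Ratio}
\label{sec:upper}

We now ask how far any policy can improve on Theorem~\ref{thm:main}. For $q\in(0,1]$, let $K$ be geometric on $\{1,2,\dots\}$ with success probability $q$, and define
\[
U=(1-q)^K,\qquad \kappa^*(q)=\E[F(1-U)].
\]
For $q=0$, set $\kappa^*(0)=0.334$.

\begin{theorem}[Upper Bound for Any Online Policy]
\label{thm:upper}
For every $q\in[0,1]$, no online policy has a competitive ratio above $\kappa^*(q)$, even if it observes which volunteers are active. Moreover, for $q>0$,
\begin{equation}
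\kappa^*(q)\le\min\Big\{1-e^{-1/(2-q)},\ \frac1e+\frac q2\Big\}. \label{eq:kappa}
\end{equation}
\end{theorem}

Theorem~2 of \citet{MR22} gives $0.334$ at $q=0$. For $q\ge\frac1{16}$ and for reciprocals of integers, it gives
\[
\min\Big\{\frac1{2-q},\ 1+q-\theta\Big(1-\frac1e\Big)\Big\},\qquad\text{where }\theta=\frac{q(1-q)}{(1+q)\log\frac{1}{1-q}}\le1 .
\]
The second term is at least $\frac1e+q$, so \eqref{eq:kappa} is strictly smaller in both terms. At $q=1$, Theorems~\ref{thm:main} and~\ref{thm:upper} meet at $1-\frac1e$. Since $F(z)/z$ is decreasing, the ratio of the upper bound to the lower bound never exceeds $2F(\frac12)/F(1)<1.25$.

\runin{Instance $\mathcal I(g)$} There is one task type, and it arrives with probability $\lambda=1/\E[Z]$ in every period. Each of the $V$ volunteers responds with probability $p=1-e^{-1/V}$.

\medskip
If $zV$ active volunteers are notified about a task, it is completed with probability exactly $F(z)$. The all-ones vector lies in $\mathcal P$ because $\sum_{k\ge0}\Gb(k)=\E[Z]$. As $Vp\le1$, it follows that
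\begin{equation}
\LP=\lambda T\,Vp,\qquad\text{where }Vp\to1\text{ as }V\to\infty. \label{eq:LPinstance}
\end{equation}
The next two lemmas, proved in Appendix~\ref{app:upper}, hold for all online policies, including those that observe states.

\begin{lemma}[Geometric Inter-Activity Times]
\label{lem:geo}
Let $g$ be geometric with parameter $q\in(0,1]$. Then $\POL\le1+\kappa^*(q)\,qT$ on $\mathcal I(g)$, and \eqref{eq:kappa} holds.
\end{lemma}

\begin{lemma}[Deterministic Inter-Activity Times]
\label{lem:det}
Let $g(n)=1$ for some $n\ge2$. Then $\POL\le0.668\,\frac{T+n-1}{2n-1}$ on $\mathcal I(g)$.
\end{lemma}

These distributions have MDHR $q$ and $0$, respectively. Divide each bound by \eqref{eq:LPinstance}. Let $V,T\to\infty$ in the first case, and take $V=n$, $T=n^2$, $n\to\infty$ in the second. This proves Theorem~\ref{thm:upper}.

\section{Conclusion}
\label{sec:conclusion}

The guarantee of the SN policy can be read directly from the recursion that defines it. A volunteer's ex ante reward is at most her surplus plus the prices she is charged. The surplus equals her DP value, and the prices total at most $1-q$ times that value. Our upper bound shows that the resulting ratio is optimal at $q=1$. We leave open the optimal ratio for $q<1$.

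\appendix

\section{Proofs for Section~\ref{sec:upper}}
\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:geo}}

We begin with the variable $U$. We can generate $K$ as the least $k\ge1$ with $(1-q)^k\le W$, where $W$ is uniform on $(0,1)$. Then $(1-q)W\le U\le W$. Since $ue^{u-1}$ is increasing and $F$ is $1$-Lipschitz on $[0,1]$,
\begin{equation}
\E[Ue^{U-1}]\le\int_0^1ue^{u-1}\,du=\frac1e,
\qquad
\kappa^*(q)\le\E[F(1-W)+qW]=\frac1e+\frac q2 . \label{eq:U}
\end{equation}
Summing a geometric series gives $\E[U]=\frac{1-q}{2-q}$, so Jensen's inequality yields $\kappa^*(q)\le F(\frac1{2-q})$. This proves \eqref{eq:kappa}.

Now fix a policy, and let arrivals continue after period $T$ with no notifications. Let $N$ be the number of arrivals in $[T]$, so that $\E[N]=qT$. At the $i$th arrival, let $y_i$ be the fraction of volunteers who are active, and let $w_i$ be the fraction who are active and not notified. On $[0,1]$ we have $F'\ge1/e$ and $0\le F\le1$. Therefore
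\begin{equation}
\POL=\E\sum_{i\le N}F(y_i-w_i)\ \le\ \E\sum_{i\le N}\Big(F(y_i)-\frac{w_i}{e}\Big)\ \le\ 1+\E\sum_{i\le N}\Big(F(y_{i+1})-\frac{w_i}{e}\Big). \label{eq:shift}
\end{equation}

Let $H_i$ be the history through the decision at the $i$th arrival. It determines $w_i$ and whether $i\le N$. The time $K$ until the next arrival is geometric with parameter $q$ and independent of $H_i$. By memorylessness, a volunteer who is inactive after the decision is still inactive $K$ periods later with probability $U=(1-q)^K$. Thus $\E[y_{i+1}\mid H_i,K]=1-U+Uw_i$. We bound $F$ by its tangent at $1-U$, which has slope $e^{U-1}$, and apply \eqref{eq:U}:
\[
\E[F(y_{i+1})\mid H_i]\ \le\ \E[F(1-U)]+w_i\,\E[Ue^{U-1}]\ \le\ \kappa^*(q)+\frac{w_i}{e}.
\]
Substituting into \eqref{eq:shift} gives $\POL\le1+\kappa^*(q)\,qT$. \qed

\subsection{Proof of Lemma~\ref{lem:det}}

Call a period \emph{free} if it lies in no previously opened window. Each arrival in a free period opens a \emph{window}, which consists of that period and the next $n-1$. Every task lies in exactly one window.

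Let $M$ be the number of windows opened in $[T]$. A free period opens a window with probability $1/n$, so $[T]$ contains $n\E[M]$ free periods in expectation. It also contains at least $(n-1)(M-1)$ periods that are not free. Hence $(2n-1)\E[M]\le T+n-1$.

It remains to show that, given the history at its opening, a window yields at most $0.668$ completed tasks in expectation. Let $z_jV$ be the number of active volunteers notified about its $j$th task. None of them returns within the window, so $\sum_jz_j\le1$. After any task, the conditional probability that the window contains another is at most $1-(1-\frac1n)^{n-1}\le\alpha$, where $\alpha=1-\frac1e$. Since $F(z)\le z$, the completion probabilities of all tasks after the second sum to at most $1-z_1-z_2$. Conditioning successively on the decisions at the first two tasks, we bound the expected yield by the maximum of
\[
F(z_1)+\alpha F(z_2)+\alpha^2(1-z_1-z_2)
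\]
over $z_1,z_2\ge0$ with $\sigma=z_1+z_2\le1$. By the inequality of arithmetic and geometric means, this expression is at most
\[
1+\alpha-2\sqrt{\alpha}\,e^{-\sigma/2}+\alpha^2(1-\sigma).
\]
The last expression increases in $\sigma$ on $[0,1]$, because $\sqrt{\alpha/e}>0.48>\alpha^2$. At $\sigma=1$ it equals $1+\alpha-2\sqrt{\alpha/e}=0.6676\ldots<0.668$. \qed

\end{document}
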